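# Testing cellular automata: an optimal lower bound and the convergence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evolution of any one-dimensional cellular automaton on $n$ cells can be tested with $O(n)$ queries, by reading the initial configuration. We prove that this is optimal, already for the four-state hybrid 90/150 automaton. We also prove the conjecture of Nakar and Ron that every ultimately converging elementary rule is testable with $\mathrm{poly}(1/\epsilon)$ queries. Over larger alphabets the conjecture fails as badly as possible: a converging rule can require $\Omega(n)$ queries. Finally, we show that no linear rule with at least two terms, and in particular not XOR, is testable with $\mathrm{poly}(1/\epsilon)$ queries.

## 1. Introduction

A *rule* $\rho:\Sigma^3\to\Sigma$ acts on configurations by $F(y)_j=\rho(y_{j-1},y_j,y_{j+1})$. It is *elementary* if $\Sigma=\{0,1\}$, and is then named by its Wolfram number $\sum\rho(a,b,c)2^{4a+2b+c}$.

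An *environment* is an array $X:[m]\times\mathbb Z_n\to\Sigma$, where $[m]=\{0,\dots,m-1\}$. Its row at time $t$ is $X_t$. It is *valid* if $X_{t+1}=F(X_t)$ for all $t$. It is *$\epsilon$-far* if it differs from every valid environment in more than $\epsilon nm$ entries. An *$\epsilon$-tester* queries entries of $X$, accepts valid environments, and rejects $\epsilon$-far ones, each with probability at least $2/3$.

This model is due to Goldreich and Ron [GR], who also require that queries never go back in time. Our testers are non-adaptive, so they meet this requirement. Our lower bounds hold without it, for adaptive testers with two-sided error. We measure only the number of queries.

### Previous results

Every rule has a tester with $O(n+1/\epsilon)$ queries: read $X_0$, compute its evolution, and compare at random points. Goldreich and Ron constructed a rule that needs $\Omega(n^c)$ queries for some constant $c>0$. This left open whether every rule can be tested with $o(n)$ queries. They also gave sublinear testers for linear rules, with about $n^{0.8}$ queries for XOR. To our knowledge, no lower bound growing with $n$ was known for any elementary rule.

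A rule *ultimately converges* if the lengths of the cycles of $F$ on $\mathbb Z_n$ are bounded independently of $n$. Nakar and Ron [NR1] gave $\mathrm{poly}(1/\epsilon)$-query testers for the elementary threshold rules and two other rules. These form seven classes up to symmetry. They conjectured that every ultimately converging elementary rule has such a tester, and asked whether any non-converging symmetric rule has one. Later work treats the OR rule on general graphs [MY] and the stability of single configurations in two dimensions [NR2].

### New results

The *hybrid 90/150 rule* $H$ has states $(\eta,c)\in\mathbb F_2^2$. The bit $\eta_j$ never changes, and
$$c_j\leftarrow c_{j-1}+\eta_jc_j+c_{j+1}.$$
Thus each cell runs one of the two symmetric XOR rules. This automaton is a classical hardware pseudorandom generator (see [CM]).

**Theorem 1.** There are constants $\epsilon,\gamma>0$ such that, for all large $n$ and $m=\lceil n/5\rceil$, every $\epsilon$-tester for $H$ makes more than $\gamma n$ queries. The same holds:

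- (a) with $m=n$, for a rule with 20 states;
- (b) with $m=\lceil n/5\rceil$, for a rule under which all configurations of any ring reach a single fixed point.

So the worst-case query complexity of testing one-dimensional automata is $\Theta(n)$, and convergence does not help in general. For elementary rules it does.

**Theorem 2 (the Nakar–Ron conjecture).** Every ultimately converging elementary rule has a non-adaptive, one-sided $\epsilon$-tester with $\mathrm{poly}(1/\epsilon)$ queries, for all $n$ and $m$.

**Theorem 3.** Let $p$ be prime, and let $F(y)_j=\sum_{|i|\le r}a_iy_{j+i}$ be a linear rule over $\mathbb F_p$, of any radius $r$, with at least two nonzero coefficients. There is $\epsilon>0$ such that, whenever $n\ge m\log m$, every $\epsilon$-tester makes $\Omega(\log m/\log\log m)$ queries.

Call an elementary rule *symmetric* if $\rho(a,b,c)=\rho(c,b,a)$.

**Corollary 4.** A symmetric elementary rule is $\mathrm{poly}(1/\epsilon)$-testable if and only if it ultimately converges, with the possible exception of rules 37, 54, 73 and their images under exchanging 0 and 1.

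These three rules do not converge, and we do not determine their complexity. We also leave open whether XOR has a polylogarithmic tester.

## 2. A method for lower bounds

In a valid environment, an early row determines all later rows. So an environment that acquires $\Omega(n)$ new random bits should be far from valid, whatever the rule is.

Call a random environment $X$ *$\alpha$-fresh* if there are sets $S,T\subseteq[m]$, each of size at least $\alpha m$ and with $\max S<\min T$, such that
$$\Pr[X_t=g(X_s)]\le2^{-\alpha n}\qquad\text{for all } s\in S,\ t\in T\text{ and all functions }g.$$

**Lemma 5.** For every $\Sigma$ and $\alpha>0$ there is $\epsilon>0$ such that, for any rule and $m\le n$, an $\alpha$-fresh environment is $\epsilon$-far with probability $1-o(1)$ as $n\to\infty$.

*Proof.* Identify $\Sigma$ with a cyclic group. Choose $\epsilon$ so that at most $2^{\alpha n/4}$ vectors in $\Sigma^n$ have weight at most $\epsilon n/\alpha$.

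Suppose $X$ differs from a valid environment in at most $\epsilon nm$ entries. By averaging, some row $s\in S$ and some row $t\in T$ each contain at most $\epsilon n/\alpha$ disagreements. Hence $X_t=F^{t-s}(X_s+e)+e'$ for two vectors $e,e'$ of at most that weight. A union bound over $s,t,e,e'$ bounds the probability of this by $m^22^{\alpha n/2}2^{-\alpha n}=o(1)$. ∎

By Yao's principle, to rule out $q$-query testers it now suffices to find a random valid environment $Y$ and a mixture $X$ of $\alpha$-fresh environments that no decision tree of depth $q$ distinguishes with advantage more than $1/4$. We bound the advantage as follows.

**Lemma 6.** Let $X$ be a mixture of random environments $X^\omega$, and fix a decision tree. Suppose that for each leaf, with query set $Q$, the restrictions $X^\omega|_Q$ and $Y|_Q$ have the same distribution with probability at least $1-\delta$ over $\omega$. Then the tree has advantage at most $\delta$.

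*Proof.* Fix $\omega$, and call a leaf bad if the two distributions differ. Every other leaf is reached with the same probability under $X^\omega$ and $Y$. So the statistical distance between the two leaf distributions is at most the probability that $Y$ reaches a bad leaf. Now average over $\omega$. ∎

## 3. Proof of Theorem 1

We inject random faults into one hidden column. For fixed $\eta$ the valid environments form a linear code. As in [BHR], a tester can notice the faults only by querying the whole support of a suitable parity check. We show that any fixed sparse array is such a check for only an exponentially small fraction of the vectors $\eta$. The tester cannot learn enough about $\eta$ to find one.

### 3.1 Sparse parity checks are unlikely to cover many columns

For $\eta\in\mathbb F_2^n$ and $c:[m]\times\mathbb Z_n\to\mathbb F_2$, put
$$(L_\eta c)(t,j)=c(t+1,j)+c(t,j-1)+\eta_jc(t,j)+c(t,j+1),\qquad t\in[m-1].$$
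The environment $(\eta,c)$ is valid exactly when $L_\eta c=0$. The parity checks of this code are the arrays $L_\eta^{\mathsf T}w$, where $w:[m-1]\times\mathbb Z_n\to\mathbb F_2$.

Write column $j$ of an array $w$ as the polynomial $w_j=\sum_tw(t,j)x^t$. The equation $L_\eta^{\mathsf T}w=u$ then reads
$$w_{j-1}+(x+\eta_j)w_j+w_{j+1}=u_j\qquad(j\in\mathbb Z_n).\tag{1}$$

**Lemma 7.** Let $\gamma>0$ be sufficiently small and $n$ large. Fix an array $u$ with at most $\gamma n$ nonzero entries. For uniformly random $\eta$, the probability that (1) has a solution $w$ with at least $n/40$ nonzero columns is at most $2^{-n/100}$.

*Proof.* Let $R=\{j:u_j\ne0\}\cup\{0\}$ and $s=|R|\le\gamma n+1$. Consider a solution $w$, and let $d_j=\deg w_j$, with $\deg0=-\infty$. By (1),
$$j\notin R\text{ and }w_j\neq0\quad\Longrightarrow\quad\max(d_{j-1},d_{j+1})>d_j.\tag{2}$$
Label a column $j\notin R$:

- *null* if $w_{j-1}=w_j=w_{j+1}=0$;
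- *falling* if $d_{j+1}<d_j$;
- *rising* if $d_{j-1}<d_j$.

By (2), these labels are mutually exclusive. All other columns, including those in $R$, are unlabelled.

*There are few labellings.* Consider the arc from one element of $R$ to the next, including its endpoints. If two consecutive polynomials on it vanish, then all of them vanish by (1), and all its interior columns are null.

Otherwise, suppose $d_{j-1}\le d_j$ at an interior column $j$. Then $w_j\ne0$, and (2) gives $d_j<d_{j+1}$. So along the arc the degrees strictly decrease, then tie at most once, then strictly increase. The interior therefore consists of falling columns, at most two unlabelled columns, and rising columns, in this order.

It follows that at most $3s$ columns are unlabelled, and that the labelling consists of at most $4s$ constant pieces. For small $\gamma$, the number of such labellings is at most
$$\sum_{i\le4s}\binom ni4^i\le2^{n/1000}.$$

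*Each labelling is unlikely.* Fix a labelling with $f$ falling and $g$ rising columns, and fix the values of two adjacent polynomials. Starting from these two, walk to the right around the ring, choosing $\eta_j$ and computing $w_{j+1}$ from (1).

The two choices of $\eta_j$ give values of $w_{j+1}$ that differ by $w_j$. At most one of these values has degree less than $d_j$. Hence $\eta_j$ is forced at every falling column, and at most $2^{n-f}$ vectors $\eta$ are consistent with the fixed data. Walking to the left gives the bound $2^{n-g}$. So the fraction of consistent $\eta$ is at most $2^{-(f+g)/2}$.

If the labelling has a null column, start there, with both polynomials zero. A solution with at least $n/40$ nonzero columns has $f+g\ge n/40-3s$. So this labelling contributes probability at most $2^{-n/80+3s/2}$.

If there is no null column, then $f+g\ge n-3s$. There are at most $4^{m-1}\le2^{2n/5}$ starting pairs, so the contribution is at most $2^{-n/10+3s/2}$.

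Summing over labellings gives at most $2^{n/1000-n/80+3s/2}\le2^{-n/100}$. ∎

### 3.2 The two distributions

Choose $\eta$ and the initial row of $c$ uniformly at random, and let $Y$ be the resulting valid environment.

To obtain $X$, also choose a uniform integer $J\in[n/4,n/2]$. Run the automaton, but after every step add an independent uniform bit, called a *fault*, to $c_J$.

**Freshness.** Fix $\eta$ and $J$, and let $s<t$. The $t-s$ faults that enter rows $s+1,\dots,t$ are independent of $X_s$. Given $X_s$, two fault sequences that first differ in row $t'$ give different values at $(t,J+t-t')$. This is because the right edge of their difference advances by exactly one cell per step. Hence

> $(\ast)$ given $X_s$, the restriction of $X_t$ to $[J,J+m]$ takes each value with probability at most $2^{-(t-s)}$.

Take $S$ and $T$ to be the first and last thirds of $[m]$. Then $X$, conditioned on $\eta$ and $J$, is $1/20$-fresh.

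**Indistinguishability.** Take $\gamma\le1/400$ as in Lemma 7, and fix a decision tree of depth $q\le\gamma n$. Given $\eta$, say that a query set $Q$ *covers* column $j$ if some $w$ has $w_j\ne0$ and $L_\eta^{\mathsf T}w$ supported in $Q$.

The arrays $w$ with $L_\eta^{\mathsf T}w$ supported in $Q$ form a vector space. A random element of it is nonzero in each covered column with probability at least $1/2$. So if $Q$ covers at least $n/20$ columns, some such $w$ has at least $n/40$ nonzero columns.

The tree has at most $4^q$ leaves, and the query set of each leaf supports at most $2^q$ arrays $u$. By Lemma 7, with probability at least $1-8^q2^{-n/100}=1-o(1)$ over $\eta$, every leaf covers fewer than $n/20$ columns. Fix such an $\eta$.

Suppose that $Q$ does not cover $J$. The $c$-part of $X$ can be written as $c+e$, where $c$ is uniform in $\ker L_\eta$, the array $e$ is independent of $c$, and $L_\eta e$ is supported in column $J$. Every parity check $L_\eta^{\mathsf T}w$ supported in $Q$ has $w_J=0$, so
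$$\langle L_\eta^{\mathsf T}w,e\rangle=\langle w,L_\eta e\rangle=0.$$
Thus $e|_Q$ lies in the space $(\ker L_\eta)|_Q$, on which $c|_Q$ is uniform. So $X|_Q$ and $Y|_Q$ have the same distribution.

Each leaf covers $J$ with probability at most $1/5+o(1)$. By Lemma 6, the advantage of the tree is at most $1/5+o(1)$. This proves the bound for $H$.

### 3.3 Parts (a) and (b)

For (a), give each cell a counter modulo 5 that increases at every step, and apply $H$ only when the counter equals 4. Replace an environment $X$ by the environment with rows $(X_{\lfloor t/5\rfloor},\,t\bmod5)$ for $t\in[n]$. This preserves validity, indistinguishability, and freshness up to a constant factor.

For (b) we use a theorem of Kari [Ka]. There is a finite set of Wang tiles that tiles the plane, admits no periodic tiling, and in which each tile is determined by its north and west colours.

Following Kari, read a tiling one diagonal at a time. This defines an automaton $K$ whose states are the tiles and a symbol $\bot$. The new state of a cell is the unique tile that fits its two predecessors. It is $\bot$ if no tile fits or if the neighbourhood contains $\bot$.

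A diagonal of a tiling never produces $\bot$. On a ring, however, every configuration does, since otherwise its orbit would enter a cycle and yield a periodic tiling. The symbol $\bot$ then fills the ring.

Let $G$ run $H$ and $K$ on two tracks, with all states whose second component is $\bot$ identified. Under $G$, every ring configuration reaches the fixed point $\bot^n$.

Fix $n$ consecutive tiles on a diagonal of a tiling, and let $Z$ be their evolution under $K$ on $\mathbb Z_n$. Then $Z(t,j)\neq\bot$ whenever $t\le j\le n-1-t$. Pair $X$ and $Y$ with $Z$, entry by entry. The image of $Y$ is valid for $G$, and each query to an image is answered by one query to the original. The columns $[J,J+m]$ contain no $\bot$ before time $m$, so $(\ast)$ still gives freshness. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Reflection and the exchange of 0 and 1 preserve both convergence and testability. They divide the 256 elementary rules into 88 classes. We show that 55 classes do not converge, and then give one tester that works for the other 33.

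### 4.1 The rules that do not converge

**Rules with gliders (40 classes).** In each line of the following table, $d$ steps of the rule rotate the cyclic word $b^kw$ by $s$ cells to the right, for all large $k$. This is checked by running the rule for $d$ steps on $\cdots bbwbb\cdots$. For large $k$ the word has no rotational symmetry, so it lies on a cycle of length at least $|b^kw|/|s|$. The existence of such gliders is well known; see [W, Co].

| Rules | $b$ | $w$ | $(d,s)$ |
|---|---|---|---|
| 2, 10, 34, 42, 74, 106, 130, 138, 162, 170 | 0 | 1 | (1, −1) |
| 24, 56, 152, 184 | 0 | 1 | (1, 1) |
| 6, 38, 134 | 0 | 1 | (2, −2) |
| 27 | 0 | 1 | (2, 1) |
| 14, 46, 142 | 0 | 11 | (1, −1) |
| 3, 7, 35 | 0 | 11 | (2, 1) |
| 11, 15, 43 | 0 | 11 | (2, 2) |
| 9 | 0 | 11101 | (2, 2) |
| 25 | 0 | 11101 | (2, 1) |
| 172 | 1 | 0 | (1, −1) |
| 40, 41, 57, 58, 168 | 01 | 011 | (1, −1) |
| 62 | 110 | 1100 | (2, 1) |
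| 54 | 1000 | 1110 | (2, −2) |
| 37 | 111000 | 100000101011101 | (3, −3) |
| 73 | 111000001010 | 000000000000 | (10, 4) |
| 110 | 11111000100110 | 111110 | (3, 2) |

**Permutive rules (6 classes).** Rules 30, 45, 60, 90, 105 and 150 have the form $\rho(a,b,c)=a\oplus\rho'(b,c)$. For such rules, the configurations that are periodic in both space and time are dense in $\{0,1\}^{\mathbb Z}$ [BK]. If cycle lengths were bounded, some power $F^t$ with $t\ge1$ would fix all these configurations, and so would be the identity. But $F^t(y)_0$ depends on $y_{-t}$.

**Rules that simulate rule 90 (9 classes).** Say that $G$ *simulates* $F$ if $G^d\circ\varphi=\varphi\circ F$ for some $d\ge1$ and some injective substitution $\varphi$ of letters by blocks of a fixed length. If $F$ has unbounded cycle lengths, then so does $G$. Rule 90 is $\rho(a,b,c)=a\oplus c$. The following standard simulations all have $d=2$.

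- Rules 18, 26, 146, 154 and 218 (the class of 164) agree with rule 90 on all neighbourhoods $a0c$ and $0b0$. They simulate it with $\varphi(a)=a0$.
- Rules 94, 122 and 126 agree with rule 90 except on 010 and 101. They simulate it with $\varphi(a)=aa$.
- Rule 22 simulates rule 146 with $\varphi(a)=a0$.

### 4.2 Walls

The remaining classes are rule 160, which we treat separately, and the 32 classes in the next table. Rule 92 represents the class of 78.

A *wall* is a word with a marked letter that has the following property. Whenever it occurs in a configuration $y$, it occurs at the same place in $F^2(y)$, and the value of $F(y)$ at the marked cell depends only on the word.

The column of the marked cell then has period 2, whatever the surroundings. Consequently the two sides of that cell evolve independently. Walls are blocking words in the sense of [Ku], and they play the role of the final patterns of [NR1].

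| Rules | Walls | Precursors | Remaining periods |
|---|---|---|---|
| 0, 4, 8, 12, 72, 76, 128, 132, 136, 140, 200, 204 | 0 | | 1 |
| 1 | 1 | | 0 |
| 5 | 11, 010 | | 0 |
| 13, 28, 29, 77, 92, 156 | 01 | 111000 | 0 or 1 |
| 50, 51, 178 | 01, 10 | | 0 or 1 |
| 19, 23, 232 | 00, 11 | | 01 |
| 32, 36 | 00 | 11 | 01 |
| 44 | 00 | 111, 10101 | 011 |
| 104 | 00 | 1111, 101101, 10101110, 01110101 | 01 or 0111 |
| 108 | 00 | 1111, 101101, 10101 | 0111 |
| 33 | 0000 | 1001, 1010001, 1000101 | 01 or 0001 |

Mark the first letter of each wall, except in 0000, where we mark the second. Most of the listed walls are fixed by one step of the rule, or are exchanged with the other listed wall. There are three further cases.

- Under rule 1, we have $1\to000\to1$.
- Under rule 5, we have $11\to0000\to11$.
- Rule 33 outputs 1 only on 000 and 101. It maps $0000$ to $a11b$. If $a=0$, then the cell to its left was 1 and is now 0, and the same holds for $b$ on the right. So the next step restores 0000.

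In one step, each precursor produces a wall or an earlier precursor in its list. A word that avoids all walls and precursors is, apart from $O(1)$ letters at its ends, a repetition of a word in the last column. For rule 33 this also requires avoiding 11, which can occur at a time $t\ge1$ only if 0000 occurred there at time $t-1$.

Call a cell *pinned at time $t$* if it is the marked cell of a wall in some row up to time $t$. We have shown that there is a constant $C$ such that every evolution $E$ has the following property.

> **(P)** If $t\ge1$ and no cell within distance $C$ of $j$ is pinned at time $t+C$, then $E(t,j)=E(t,j+12)$.

### 4.3 The structure of valid environments

Let $t_0=2^{12}+C+1$. A *box* is a maximal arc of cells that are not pinned at time $t_0$. Given an integer $P$, call a point $(t,j)$ *regular* if $E(t,j)=E(t+P,j)=E(t,j+P)$.

**Lemma 8.** For each of the 32 rules there are constants $C_1,P\ge t_0$, with $P$ even, such that the following holds for every evolution $E$ on a ring. If no cell is pinned at time $t_0$, then all points with $t\ge t_0$ are regular. Otherwise, in every box of length $\ell$:

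1. every column has period $P$ from time $C_1\ell$ on;
2. the irregular points lie within distance $C_1$ of six line segments or vertical rays.

*Proof.* All periods that arise below are bounded, and we take $P$ to be a common multiple of them. If no cell is pinned, then row 1 has period 12 by (P). There are only $2^{12}$ such rows, and the claim follows.

We shall use the following observation. Suppose that an interval has bounded length, and that its two bordering columns have bounded period from some time on. Then the interval is a finite-state system, so its columns have bounded period after $O(1)$ further steps. In particular, this settles boxes of bounded length.

Consider a longer box. By (P), row 1 has period 12 in the box, except within $O(1)$ of its ends. Let $B$ be the evolution on $\mathbb Z$ of this periodic configuration, starting at time 1. In the middle of the box, $E$ agrees with $B$ up to time $t_0$, so $B$ has no wall up to that time. Since $B$ has at most $2^{12}$ distinct rows, it never has a wall, and it is periodic in time from $t_0$ on.

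*One end of the box.* Take row $t_0-1$ of $E$, lifted to $\mathbb Z$, and replace everything to the right of the middle of the box by $B_{t_0-1}$. Let $E^L$ be the resulting evolution. We consider it only from the pinned cell bordering the box on the left, rightwards. Up to translation there are finitely many possibilities for $E^L$, so constants that depend on it are $O(1)$.

Let $g(t)$ be the rightmost cell of $E^L$ that is pinned at time $t$. It exists because each row agrees with $B$ far to the right. By (P), row $t\ge t_0$ agrees with $B$ to the right of $g(t+C)+C$. Therefore row $t+C$ agrees with $B$ to the right of $g(t+C)+2C$.

If $g$ is bounded, then $E^L$ agrees with $B$ outside a bounded interval. By the observation, all its columns are periodic after $O(1)$ steps. In this case we call the left side of the box the *front*.

Now suppose that $g$ is unbounded. Rows $t-1$ and $t$, read rightwards from $g(t)-1$, take finitely many values. One of the two rows contains the wall at $g(t)$, so together they determine $E^L$ on the quadrant $\{(t',j):t'\ge t,\ j\ge g(t)\}$. Choose large times $t_1<t_2$ that give the same value and have $D=g(t_2)-g(t_1)>0$. With $T=t_2-t_1$,
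$$E^L(t+T,j+D)=E^L(t,j)\qquad(t\ge t_1,\ j\ge g(t_1)),$$
and $B$ satisfies the same identity. The *front* is now the ray from $(t_1,g(t_1))$ in direction $(T,D)$.

Up to distance $O(1)$, the evolution ahead of the front equals $B$. The cell $g(t_1)+kD$ is pinned by time $kT+O(1)$. The interval between $g(t_1)$ and $g(t_1)+D$ eventually has a bounded period $\pi$, and the later intervals are translates of it. Hence each column has period $\pi$ from $O(1)$ steps after the front passes it. Behind the front, the pattern also has spatial period $\pi D$.

*Both ends.* Define $E^R$ and its front symmetrically. As long as the two fronts are more than a suitable constant apart, induction on time shows that $E$ agrees with $E^L$ on the left, with $E^R$ on the right, and with $B$ between the fronts. If both fronts are vertical, this lasts forever.

Otherwise the fronts come within bounded distance of each other at time $O(\ell)$. Each front then has a pinned cell within distance $O(1)$. Outside these two cells, the box continues to evolve as in $E^L$ and $E^R$. The bounded interval between them becomes periodic in $O(1)$ further steps.

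This proves the first assertion. For the second, take the bottom of the box, its two sides, the two fronts, and the vertical ray from their meeting point. ∎

### 4.4 The tester

We use the theorem of Alon, Krivelevich, Newman and Szegedy [AKNS]: every fixed regular language has a non-adaptive, one-sided $\delta$-tester in Hamming distance with $\mathrm{poly}(1/\delta)$ queries.

**Proposition 9.** Fix one of the 33 rules. There is a constant $C_2$ such that the following holds for all small $\delta>0$, all $n\ge\delta^{-4}$ and $m\ge\delta n$, and every arc $I\subseteq\mathbb Z_n$, including the whole ring. There is a non-adaptive algorithm that makes $\mathrm{poly}(1/\delta)$ queries to $X:[m]\times I\to\{0,1\}$ and

- always accepts if $X$ is the restriction of a valid environment;
- rejects with probability at least $2/3$ if $X$ differs from every such restriction in more than $C_2\delta nm$ entries.

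*Proof.* Take $P$ from Lemma 8, and $P=2$ for rule 160. Let $\tau$ be the least multiple of $P$ that is at least $\delta^2n$, so that $\tau=O(\delta m)$. Let $K=\lfloor\delta^{-3}\rfloor$. Divide the columns into $K$ nearly equal *strips*, and divide each strip by time into $K$ nearly equal *tiles*. We use only strips contained in $I$.

*Claims.* The algorithm tests all claims of the following two kinds.

A **tile claim** specifies a tile and a pattern of period $P$ in both directions. It asserts that $X$ equals this pattern on the tile. It is tested by sampling.

A **strip claim** specifies a strip, together with $P$-periodic values for its first two and last two columns. It asserts that, from time $\tau$ on, $X$ agrees on the strip with some array $Z$ that has period $P$ in time, has these four columns, and obeys the rule at the interior columns of the strip.

To test a strip claim, regard each column of rows $\tau,\dots,\tau+P-1$ as one letter. The words that come from admissible arrays $Z$ form one of finitely many regular languages, and we apply [AKNS]. We also check by sampling that the later rows repeat these $P$ rows.

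There are $O(K^2)$ claims, and true claims always pass. With $\mathrm{poly}(1/\delta)$ queries in total, we can ensure that the following holds with probability at least $2/3$: every claim that passes can be made true by changing an $O(\delta)$ fraction of its tile or strip.

*Decision.* A *certificate* consists of a valid environment $E'$ and a set of claims on disjoint strips and tiles, such that:

- the tile claims are true of $E'$;
- for each strip claim, $E'$ has the four specified columns at all times, starting from time 0;
- the strips and tiles cover all but $C_3\delta nm$ points of $[m]\times I$, where $C_3$ is a large constant.

The algorithm accepts if there is a certificate all of whose claims passed.

*Soundness.* Take such a certificate. On each of its strips, replace $E'$ by an admissible array $Z$ that is close to $X$. The two outer columns on each side of the strip do not change, so the result is still valid. It differs from $X$ in $O(\delta nm)$ entries.

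*Completeness for the 32 rules.* Let $X$ be the restriction of an evolution $E$, continued for all times. If no cell is pinned at time $t_0$, take $E'=E$ and use tile claims after time $t_0$.

Otherwise, call a box *long* if its length exceeds $\tau/C_1$. There are $O(\delta^{-2})$ long boxes. Define
$$E'(t,j)=\begin{cases}E(t+P,j)&\text{if $j$ lies in a long box,}\\ E(t+\tau,j)&\text{otherwise.}\end{cases}$$

We check that $E'$ is valid. The two time shifts agree on pinned columns, so only the rule at a pinned column needs attention. The wall at that column occurs in both rows $P$ and $\tau$ of $E$, or in both rows $P-1$ and $\tau-1$. Splicing these two rows at the marked cell preserves the wall. The two sides then evolve independently, as required.

By Lemma 8, every column outside the long boxes has period $P$ from time $\tau$ on. So each strip that avoids the long boxes carries a true strip claim, and $E'$ has the specified columns from time 0.

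Next consider a tile inside a long box all of whose points are regular. On this tile, $E$ and $E'$ equal the same doubly periodic pattern. So it carries a tile claim that is true of both.

What remains is $O(\delta^{-2})$ strips at the ends of long boxes or of $I$, and the tiles within bounded distance of $O(\delta^{-2})$ segments and rays. Each segment or ray accounts for $O(K)$ tiles. The remaining area is therefore $O(\delta^{-2}nm/K)=O(\delta nm)$.

*Completeness for rule 160.* Here $\rho(a,b,c)=a\wedge c$, so $E(t,j)$ is the AND of $E(0,j-t),E(0,j-t+2),\dots,E(0,j+t)$. Lift the ring to $\mathbb Z$. Each finite maximal run of ones in a parity class of row 0 produces a triangle of ones on the corresponding checkerboard class. A parity class consisting entirely of ones fills its checkerboard class. All other entries are 0.

Only $O(n/\tau)=O(\delta^{-2})$ triangles per period survive until time $\tau$. After that time, all points away from their sides are regular. Take $E'=E$ and use tile claims, with the same area estimate as above. ∎

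**Proof of Theorem 2.** By §4.1, we may assume that the rule is one of the 33. Let $L=\lceil4m/\epsilon\rceil$, and let $\delta$ be a small constant multiple of $\epsilon$.

Suppose first that $n\le2L$. If $n\ge\delta^{-4}$, apply Proposition 9 to the whole ring. Otherwise use the trivial tester with $O(n+1/\epsilon)$ queries.

Now suppose that $n>2L$. Partition the ring into arcs with lengths between $L$ and $2L$. Regard each arc $I$ as part of an auxiliary ring of size $|I|+2m=O(m/\epsilon)$. Let $d_I$ be the least number of disagreements on $[m]\times I$ between $X$ and a valid environment on that ring. If $X$ is valid, then every $d_I$ is zero, because these entries depend only on initial cells within distance $m$ of $I$.

Conversely, take a best environment for each arc, and concatenate their initial rows restricted to the arcs. The resulting valid environment on $\mathbb Z_n$ agrees with each of them, except within $m$ columns of the ends of the arcs. These columns form at most an $\epsilon/2$ fraction of the ring. So if $X$ is $\epsilon$-far, then $\sum_Id_I>\epsilon nm/2$, and an $\Omega(\epsilon)$ fraction of the arcs have $d_I>\epsilon|I|m/4$.

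Run Proposition 9 on $O(1/\epsilon)$ random arcs, and reject if any run rejects. If an auxiliary ring has fewer than $\delta^{-4}$ cells, then also $m<\delta^{-4}$, and we read all of $[m]\times I$ instead. ∎

## 5. Linear rules

We now interleave two independent valid environments at a hidden time scale. A set of $q$ queries turns out to be sensitive to only $O(q\log q)$ scales.

**Proof of Theorem 3.** Let $A=\sum_ia_ix^i$. In a valid environment, the entry at $z=(t,j)$ is a linear form in the initial row. Its coefficient vector is $v_z=x^jA^t$ modulo $x^n-1$. Since $A$ has at least two terms, it has a root $\zeta\ne0$ in the algebraic closure of $\mathbb F_p$. Let $\mu$ be its multiplicity.

*The distributions.* Let $Y$, $Y^0$ and $Y^1$ be independent valid environments with uniform initial rows. Put $\ell=\lfloor\frac14\log_pm\rfloor$. Choose $k$ uniformly from $\{\ell+1,\dots,2\ell\}$, put $N=p^k$, and choose $\theta\in\mathbb Z_N$ uniformly. Give time $t$ the colour $\chi(t)=0$ if $(\mu t+\theta)\bmod N<N/2$, and $\chi(t)=1$ otherwise. Let $X_t=Y_t^{\chi(t)}$.

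Fix $k$ and $\theta$. Let $S$ be the times of colour 0 in the first half of $[m]$, and $T$ the times of colour 1 in the second half. For large $m$, both sets have size at least $m/8$. For $s\in S$ and $t\in T$, the row $X_t$ is independent of $X_s$. It is uniform on the image of $F^t$, which has dimension at least $n-2rt\ge n/2$. So $X$ is a mixture of $1/8$-fresh environments.

*Reduction to circuits.* Let $q=\lfloor\kappa\log m/\log\log m\rfloor$ for a small constant $\kappa>0$, and fix a set $Q$ of at most $q$ points. Each point depends on an arc of at most $2rm+1$ initial cells. Since $q(2rm+1)<n$, some cell lies in none of these arcs. Cut the ring there. We may then treat the $v_z$, for $z\in Q$, as Laurent polynomials without changing their linear relations.

The distributions of $X|_Q$ and $Y|_Q$ agree if every $\mathbb F_p$-linear relation among the $v_z$ is a sum of two relations, one on each colour class.

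Let $K_i=\mathbb F_p(x^{p^i})$. A *$K_k$-circuit* is a minimal subset of $Q$ whose vectors $v_z\in\mathbb F_p(x)$ are linearly dependent over $K_k$. The relations supported on circuits span all $K_k$-linear relations. So it suffices that every $K_k$-circuit be monochromatic.

*Most scales are stable.* Let $b=2r+1$ and $h=\lceil\log_p(10bq^3)\rceil$, so that $h\le\ell$ for large $m$. The rank of $(v_z)_{z\in Q}$ over $K_i$ is nondecreasing in $i$ and is at most $q$. Call $k$ *stable* if the ranks over $K_{k-h}$ and $K_k$ are equal. At most $qh$ values of $k$ are unstable. For small $\kappa$, our $k$ is therefore stable with probability at least $9/10$.

If $k$ is stable, every $K_k$-independent subset is also $K_{k-h}$-independent. Indeed, it extends to a $K_k$-basis, which spans over $K_{k-h}$ and has the size of a basis there.

*Circuits at a stable scale.* Let $k$ be stable and $M=p^{k-h}$. We claim that if $(t,j)$ and $(t',j')$ lie in a common $K_k$-circuit, then $\mu(t-t')$ is within $qbM$ of a multiple of $N$. The argument is a form of the Wronskian method in positive characteristic; compare [GV].

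For $\lambda\in K_{k-h}$ we have $\lambda(x+y)\equiv\lambda(x)\pmod{y^M}$. So there is a ring homomorphism
$$\mathbb F_p(x)\otimes_{K_{k-h}}\mathbb F_p(x)\longrightarrow\mathbb F_p(x)[y]/(y^M),\qquad f\otimes g\mapsto f(x)g(x+y).$$
It is onto, and both sides have dimension $M$ over $\mathbb F_p(x)$, so it is an isomorphism. Hence $K_{k-h}$-independent elements $v_z$ give $\mathbb F_p(x)$-independent vectors
$$R_z=v_z(x+y)/v_z(x)\bmod y^M.$$

Let $\sum\lambda_zv_z=0$ be the relation on a circuit of size $s+1$, where each $\lambda_z\in K_k$ is nonzero. Put $u_z=\lambda_zv_z$. Substituting $x+y$ for $x$ gives $\sum u_zR_z=0$. By stability, any $s$ of these vectors $R_z$ are independent.

Let $W=x^{r+1}A$, a polynomial of degree at most $b$. Consider the power series
$$1+\sum_{e\ge1}\frac{P_e(x)}{W(x)^e}\,y^e,\qquad P_e\in\mathbb F_p[x],\quad\deg P_e\le eb.$$
They form a multiplicative group. This group contains $g(x+y)/g(x)$ for $g=x$ and for $g=x^rA$, and hence for every $g=v_z$. So, after multiplying coordinate $e$ by $W^e$, each $R_z$ becomes a vector of polynomials of degree at most $bM$.

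By Cramer's rule, each ratio $u_z/u_{z'}$ is a ratio of two nonzero polynomials of degree at most $qbM$. Its order at $\zeta$ is therefore at most $qbM$ in absolute value. On the other hand, $\lambda_z$ is an $N$-th power, so the order of $u_z$ at $\zeta$ is congruent to $\mu t$ modulo $N$, where $z=(t,j)$. This proves the claim.

*Conclusion.* For stable $k$, two points in a common circuit receive different colours with probability at most $2qbM/N$ over $\theta$. Summing over at most $q^2/2$ pairs gives at most $q^3b/p^h\le1/10$. So $X|_Q$ and $Y|_Q$ have the same distribution with probability at least $4/5$ over $(k,\theta)$. Lemmas 5 and 6 complete the proof. ∎

**Proof of Corollary 4.** The lower bound passes through simulations. If $G^d\circ\varphi=\varphi\circ F$, replace an environment $X$ by the one whose row $dt+i$ is $G^i(\varphi(X_t))$, for $0\le i<d$. This preserves validity, and it preserves freshness up to a constant factor. Each query to the new environment is answered by $O(1)$ queries to $X$.

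By §4, the non-converging symmetric classes are 18, 22, 37, 54, 73, 90, 94, 105, 122, 126, 146, 150 and 164. Rules 90 and 150 are linear. The square of rule 105 is the linear rule $y_{j-2}+y_j+y_{j+2}$. The classes 18, 22, 94, 122, 126, 146 and 164 simulate rule 90. So none of these ten classes is $\mathrm{poly}(1/\epsilon)$-testable. Theorem 2 gives the other direction. ∎
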